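\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\sI}{\mathscr I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\st}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\west}{{\textsc w}}
\newcommand{\east}{{\textsc e}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

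\begin{document}
\title{Exact upper tails for the 2D Ising interface in critical pre-wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Ising model at any subcritical temperature in an $N\times N$ box, with minus spins below the box, plus spins on the other three sides, and a field $\lambda\downarrow0$. Its interface has height of order $\lambda^{-1/3}$. For $\lambda\asymp 1/N$, Ganguly and Gheissari showed that it exceeds $RN^{1/3}$ above a given point with probability $e^{-\Theta(R^{3/2})}$, provided $R=o(N^{2/9})$.

We determine the probability of exceeding height $H$ up to a factor $1+o(1)$ in the whole range $\lambda^{-1/3}\ll H\ll\lambda^{-1}$, for every box wide enough to contain the excursion. It is asymptotic to the Ferrari--Spohn tail if and only if $H\ll\lambda^{-3/5}$. At heights of order $\lambda^{-1}$ and beyond we compute the exponential rate, which is given by the Wulff shape. The proofs combine contour estimates with a reduction of the transfer matrix in a weak field to a discrete Airy equation.
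\end{abstract}
\maketitle

\section{Introduction, main results, and key ideas}

A random curve that is repelled from a wall by entropy, and pressed against it by a weak linear potential, fluctuates on a cube-root scale and has an upper tail with exponent $3/2$. The continuum model for this behavior is the Ferrari--Spohn (FS) diffusion \cite{FS}, whose stationary density is a squared Airy function. Random walks under area tilts fit this picture \cite{AS,HV,ISV}. Here we consider the Ising interface in critical pre-wetting. We ask how far into the tail the FS description remains correct, and what replaces it afterwards.

Let $\Lambda_N=\llb0,N\rrb^2=\{0,\dots,N\}^2$ and fix $\beta>\beta_c=\frac12\log(1+\sqrt2)$. Outside $\Lambda_N$, freeze the spins to $-1$ at negative heights and to $+1$ elsewhere. The Ising measure with field $\lambda>0$ is
\[
\mu^\pm_{\lambda,N}(\sigma)\propto\exp\Big(-2\beta\sum_{u\sim v}\one\{\sigma_u\ne\sigma_v\}+\lambda\sum_{v\in\Lambda_N}\sigma_v\Big),
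\]
where the first sum is over nearest-neighbor edges meeting $\Lambda_N$. The dual edges separating opposite spins are split into contours by the south-east rule (see Section~\ref{sec:prelim}). The \emph{interface} $\sI$ is the contour joining the two bottom corners. We write $\hgt_x^-$ and $\hgt_x^+$ for the lowest and highest heights at which it meets $\{x\}\times\mathbb R$.

Velenik \cite{V} identified the scale $\lambda^{-1/3}$ in an averaged sense, up to logarithms. For $\lambda=c_\lambda/N$ and $x\in\llb\e N,(1-\e)N\rrb$, the main theorem of Ganguly and Gheissari \cite[Theorem 1.1]{GG} states that
\begin{equation}\label{eq:GG}
ce^{-CR^{3/2}}\le\mu^\pm_{\lambda,N}(\hgt_x^\pm>RN^{1/3})\le Ce^{-cR^{3/2}}\qquad\text{for }R=o(N^{2/9}).
\end{equation}
In the same regime of $\lambda$, Ioffe, Ott, Shlosman and Velenik \cite{IOSV} proved convergence to the FS diffusion. This describes fixed $R$, and they suggested that the bounds of \cite{GG} should have asymptotically sharp versions. Tail bounds with exponent $3/2$ have since been proved for ensembles of area-tilted Brownian motions \cite{CG} and random walks \cite{HKS}, and for SOS level lines \cite{CHKS}. For the Ising interface and diverging $R$, we know of no improvement on \eqref{eq:GG}.

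\subsection{Statements of main results}
Let $m=(1-\sinh^{-4}2\beta)^{1/8}$ be the spontaneous magnetization and $\tau=2\beta+\log\tanh\beta$ the surface tension along an axis. The area tilt and the natural unit of height are
\[
\alpha=2m\lambda,\qquad w=(2\alpha\sinh\tau)^{-1/3}.
\]
Define $\kappa(s)\ge0$ by
\begin{equation}\label{eq:kappa}
\cosh(\tau-s)+\cosh\kappa(s)=1+\cosh\tau\qquad(0\le s\le\tau),
\end{equation}
with $\kappa(s)=0$ for $s\le0$ and $\kappa(s)=\tau$ for $s\ge\tau$. Let $-\omega$ be the largest zero of the Airy function, and set
\[
S(H)=\int_0^H\kappa(\alpha y)\,dy,\qquad d_*(H)=\frac{\kappa(\alpha H)}{\alpha},\qquad
p(H)=\frac{w}{8\pi\Ai'(-\omega)^2\,H}\,e^{-2S(H-\omega w)}.
\]
The length $d_*(H)$ is the half-width of the optimal excursion to height $H$. It has order $\sqrt{H/\lambda}$ when $H\le 1/\lambda$. In all statements $\lambda\downarrow0$, and the integers $N$, $H$ and $x\in\llb0,N\rrb$ are arbitrary functions of $\lambda$ subject to the stated conditions.

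\subsubsection{Exact tail asymptotics}
Our main result covers every height between the typical and the macroscopic scale.

\begin{theorem}\label{thm:main}
Fix $\beta>\beta_c$ and $\e>0$. If $\lambda^{-1/3}\ll H\ll\lambda^{-1}$ and $x\wedge(N-x)\ge(1+\e)d_*(H)$, then
\[
\mu^\pm_{\lambda,N}(\hgt_x^->H)=(1+o(1))\,p(H)\qquad\text{and}\qquad\mu^\pm_{\lambda,N}(\hgt_x^+>H)=(1+o(1))\,p(H).
\]
The upper bounds hold without any condition on $x$ and $N$.
\end{theorem}

Let $\mathsf{FS}(r)=\Ai'(-\omega)^{-2}\int_r^\infty\Ai(s-\omega)^2ds$ be the stationary tail of the FS diffusion.

\begin{corollary}\label{cor:main}
Fix $\beta>\beta_c$ and $\e>0$.
\begin{enumerate}
\item[(a)] If $\lambda=c_\lambda/N$, $x\in\llb\e N,(1-\e)N\rrb$ and $1\ll R\ll N^{2/3}$, then
\[
\mu^\pm_{\lambda,N}(\hgt_x^\pm>RN^{1/3})=\exp\Big(-\big(\tfrac83\sqrt{mc_\lambda\sinh\tau}+o(1)\big)R^{3/2}\Big).
\]
\item[(b)] In the setting of Theorem~\ref{thm:main}, $\mu^\pm_{\lambda,N}(\hgt_x^\pm>H)\sim\mathsf{FS}(H/w)$ if and only if $H\ll\lambda^{-3/5}$.
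\end{enumerate}
\end{corollary}

To deduce this, note from \eqref{eq:kappa} that $\kappa(s)/\sqrt s$ extends analytically to $s=0$, with
\begin{equation}\label{eq:expand}
\kappa(s)=\sqrt{2s\sinh\tau}\,\big(1-\kappa_1s+O(s^2)\big),\qquad\kappa_1=\tfrac14\coth\tau+\tfrac1{12}\sinh\tau .
\end{equation}
Hence $2S(rw)=\frac43r^{3/2}-(\frac45\kappa_1+o(1))\alpha wr^{5/2}$ when $\lambda rw\to0$, which gives (a). Part (b) follows because $\alpha w\asymp\lambda^{2/3}$ and $\mathsf{FS}(r)\sim(8\pi\Ai'(-\omega)^2r)^{-1}\exp(-\frac43(r-\omega)^{3/2})$.

\subsubsection{Macroscopic heights}
At the remaining heights the sides of the box may constrain the excursion. Define
\begin{equation}\label{eq:J}
J(d,H)=\max_{0\le s\le\tau}\Big\{\int_0^H\kappa(s+\alpha y)\,dy-sd\Big\}.
\end{equation}
Since $\kappa$ is concave on $[0,\infty)$, the expression in braces is concave in $s$. Its derivative is $(\kappa(s+\alpha H)-\kappa(s))/\alpha-d$. Thus $J(d,H)\ge S(H)$, with equality exactly when $d\ge d_*(H)$.

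\begin{theorem}\label{thm:ld}
Fix $\beta>\beta_c$ and $\e>0$, and let $\e/\lambda\le H\le N$. Then
\begin{equation}\label{eq:ld+}
\mu^\pm_{\lambda,N}(\hgt_x^+>H)\le\exp\big(-2S(H)+o(H)\big).
\end{equation}
If moreover $x\wedge(N-x)\ge\e/\lambda$, then
\begin{equation}\label{eq:ld-}
\mu^\pm_{\lambda,N}(\hgt_x^->H)=\exp\big(-J(x,H)-J(N-x,H)+o(H)\big).
\end{equation}
\end{theorem}

The two theorems give $-\log\mu^\pm_{\lambda,N}(\hgt^\pm_x>H)\sim2S(H)$ for \emph{all} $\lambda^{-1/3}\ll H\le N$, whenever $x$ is at distance at least $(1+\e)d_*(H)$ from the sides. They also extend \eqref{eq:GG} to all $R\le N^{2/3}$. Two questions about heights $H\ge\e/\lambda$ are left open. We do not find the prefactor there, and for $x$ within $d_*(H)$ of a side we only bracket the rate of $\hgt^+_x$ between \eqref{eq:ld+} and \eqref{eq:ld-}.

\subsection{Main ideas in the proofs}
The probabilities in Theorem~\ref{thm:main} can be as small as $e^{-o(1/\lambda)}$, so errors must be controlled relative to the event itself.

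\medskip\noindent\textbf{Domain wall states.}
At zero field, the transfer matrix of a strip of height $L$ is diagonalized by free fermions \cite{K,SML,A}. Its one-particle space has an explicit orthonormal basis $(\phi_j)$, where $\phi_j$ describes a domain wall at height $j$. If $\lambda L\to0$, the field is small compared with the gap to the three-particle states. Projecting a weak field onto few-fermion states is a familiar approximation in physics; see e.g.\ \cite{FZ}. We justify it by a Schur complement argument whose error is of order $\lambda$ and \emph{decays exponentially in $|j-k|$}. Thanks to this locality, the resulting difference equation can be solved to relative precision $1+o(1)$, far into the tail, by comparison with Liouville--Green approximations.

\medskip\noindent\textbf{From one column to the interface.}
The transfer matrix only sees a wall position $Y$ read from a single column. We compare $Y$ with $\hgt^\pm$ by reflecting in that column and applying Cauchy--Schwarz. The error is bounded in terms of the law of $Y$ near $H$.

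\medskip\noindent\textbf{Macroscopic heights.}
Theorem~\ref{thm:ld} is also what allows us to remove the ceiling of the strip. Following \cite{GG}, we cut the interface at the nearest low points. Following \cite{V}, we compare weights by integrating in the field. We then use skeletons \cite{DKS,Pf}. The minus phase under the interface is only metastable \cite{SS}, but we charge only the area below height $\tau/\alpha$, and a strip of that height has no room for a supercritical droplet.

\subsection{Organization of the article}
Section~\ref{sec:prelim} lists the zero-field inputs, and Section~\ref{sec:tilt} controls the effect of the field on contour weights. Theorem~\ref{thm:ld} is proved in Section~\ref{sec:ld}. Section~\ref{sec:tm} analyzes the transfer matrix. Section~\ref{sec:tail} proves Theorem~\ref{thm:main}, with one proof deferred to Section~\ref{sec:compare}.

\section{Contour weights, zero-field estimates, and other preliminaries}\label{sec:prelim}

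\subsection{Contours and their weights}
Let $\mathbb T$ be the triangular lattice obtained by adding the edges $\{v,v+(1,1)\}$ to $\mathbb Z^2$. Under the south-east splitting rule, contours are the curves in the dual of $\mathbb T$ that separate opposite spins, drawn on $(\mathbb Z^2)^*$. Paths, crossings and clusters of spins always refer to $\mathbb T$.

We have $\hgt_x^+>H$ exactly when some $(x,y)$ with $y\ge H$ is joined to the bottom boundary by minuses. Likewise, $\hgt_x^->H$ exactly when no $(x,y)$ with $0\le y\le H$ is joined to the plus boundary by pluses. Both events are decreasing. By the FKG inequality, they become more likely when the top and sides of the box are moved outwards.

For a site-dependent field $h$, write $\mu^+_{h,V}$, $\langle\cdot\rangle^+_{h,V}$ and $Z^+_{h,V}$ for the measure, expectation and partition function in $V$ with plus boundary conditions. Let $\Lambda$ be a rectangle resting on the \emph{floor} $\{y=-\frac12\}$. A superscript $I$ means that the boundary spins under the interval $I$ are minus and all others are plus. A possible interface for this boundary condition is an \emph{arc with base $I$}. Its weight is
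\[
W_h(\gamma)=\frac{Z^I_{h,\Lambda}(\sI=\gamma)}{Z^+_{h,\Lambda}},\qquad\text{so that}\qquad\mu^I_{h,\Lambda}(\sI=\gamma)=\frac{W_h(\gamma)}{G_h(I)},\quad G_h(I):=\frac{Z^I_{h,\Lambda}}{Z^+_{h,\Lambda}} .
\]
As $G_h(I)$ is the $\mu^+$-expectation of a decreasing function, it decreases in $h$ and increases in $\Lambda$. For a closed contour $\gamma$ in any rectangle, let $W_h(\gamma)$ be the $\mu^+_h$-probability that $\gamma$ is a contour with minuses on its inner side.

In both cases, let $D=D(\gamma)$ be the set of enclosed sites and $\Delta=\Delta(\gamma)$ the set of endpoints of $\mathbb T$-edges crossed by $\gamma$. Flipping the spins in $D$ gives
\begin{equation}\label{eq:weight}
W_h(\gamma)=e^{-2\beta|\gamma|}\,\mu^+_{h,\Lambda}(\sigma_\Delta\equiv+)\,\sR_h(\gamma),\qquad
\sR_h(\gamma):=\frac{\langle\exp(-\sum_{v\in D}h_v\sigma_v)\rangle^+_{0,D\setminus\Delta}}{\langle\exp(\sum_{v\in D}h_v\sigma_v)\rangle^+_{0,D\setminus\Delta}}.
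\end{equation}

\subsection{Inputs at zero field}
We use the following known facts, valid for all $\beta>\beta_c$.

\smallskip\noindent\textbf{(A) Exponential decay} \cite{CCS}. Under $\mu^+_{0,\mathbb Z^2}$, the minus cluster of a given site has diameter at least $n$ with probability at most $Ce^{-cn}$. By FKG the same holds under $\mu^+_{h,V}$ for all $V$ and $h\ge0$.

Exploring the minus clusters of a set $A$ in the monotone coupling, we get for $h\ge0$
\begin{equation}\label{eq:mix}
0\le\langle\sigma_v\mid\sigma_A\equiv+\rangle^+_{h,V}-\langle\sigma_v\rangle^+_{h,V}\le Ce^{-c\dist(v,A)} .
\end{equation}
In the same way $0\le\langle\sigma_v\rangle^+_{0,V}-m\le Ce^{-c\dist(v,V^c)}$, and covariances of products of at most three spins decay exponentially in the distance between their supports.

\smallskip\noindent\textbf{(B) The Wulff shape} \cite{ABSZ,MW}. The surface tension of a segment with displacement $z$ is
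\[
\tau(z)=\max\{\xi\cdot z:\cosh\xi_1+\cosh\xi_2\le1+\cosh\tau\}.
\]
In particular $\tau(z)\ge\tau\|z\|_\infty$.

\smallskip\noindent\textbf{(C) Upper bound on weights} \cite{Pf,PV97}. The total $W_0$-weight of arcs from $u_0$ to $u_n$ that visit $u_1,\dots,u_{n-1}$ in order is at most $C\exp(-\sum_i\tau(u_i-u_{i-1}))$. The same holds for closed contours, with $u_n=u_0$.

\smallskip\noindent\textbf{(D) Lower bound on weights} \cite{PV97,PV99}. For arcs, $W_0\ge q$, where $q$ is the full-plane random-line weight. This weight is supermultiplicative under concatenation, and $q(\gamma)\ge e^{-C|\gamma|}$. Fix $\eta>0$, and let $z\in\mathbb Z^2$ be long enough and at angle at least $\eta$ from both axes. Then the contours from $u$ to $u+z$ that stay in the rectangle with these corners have total $q$-weight at least $e^{-(1+\eta)\tau(z)}$. (For the last statement, append vertical segments of length $O(|z|^{1/2})$ to the confined, non-backtracking contours of \cite[Proposition 2.4, Corollary 2.6 and Section 4.2]{GG}, and use the diagonal symmetries.)

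\smallskip\noindent\textbf{(E) The half-plane bound} \cite{MW}; see \cite[Section 2.5]{GG}. In every rectangle, $G_0(I)\le C|I|^{-3/2}e^{-\tau|I|}$.

\subsection{Skeletons}
Fix an integer $K$. Starting from the initial vertex $u_0$ of $\gamma$, let $u_{i+1}$ be the first vertex after $u_i$ at $\ell^\infty$-distance $K$ from it, or the final vertex if there is none. Put $\tau_K(\gamma)=\sum_i\tau(u_i-u_{i-1})$. A skeleton with $n$ steps has $\tau_K\ge\tau K(n-1)$, and there are at most $(2K+1)^{2n}$ of them starting at $u_0$. So by (C), for each $\eta>0$ and all large $K$,
\begin{equation}\label{eq:skel}
|\gamma|\le C_K(1+\tau_K(\gamma)),\qquad\sum_{\gamma\text{ starting at }u_0}W_0(\gamma)\,e^{(1-\eta)\tau_K(\gamma)}\le C_K .
\end{equation}

\subsection{Notational conventions}
Constants $c,C>0$ may change from line to line. They depend only on $\beta$, $\e$ and any subscripts. Statements are meant for $\lambda$ small enough. Diameters are in the $\ell^\infty$ norm, and $\sS_L=\mathbb Z\times\llb0,L-1\rrb$.

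\section{Control on the tilt induced by the external field}\label{sec:tilt}

We need two estimates. The first says that a thin strip does not feel the instability of a phase.

\begin{lemma}\label{lem:thin}
Let $\lambda L$ be small enough, $V\subset\sS_L$, and $h\ge-\lambda$. Under $\mu^+_{h,V}$, the minus cluster of a given site has diameter at least $n$ with probability at most $Ce^{-cn}$. Moreover, $\mu^+_{h,V}(\sum_{v\in I}\sigma_v\le0)\le e^{-c|I|}$ for every vertical segment $I$.
\end{lemma}

The second says that the field acts on arcs as an area tilt of strength $\alpha$.

\begin{proposition}\label{prop:tilt}
Let $\sS=\sS_{\lceil\tau/\alpha\rceil}$ and fix $\eta>0$. Uniformly over rectangles and arcs,
\[
\exp\big(-(1+\eta)\alpha|D|-C_\eta\lambda|\gamma|\big)\le\frac{W_\lambda(\gamma)}{W_0(\gamma)}\le\exp\big(-(1-\eta)\alpha|D\cap\sS|+C\lambda|\gamma|\big).
\]
\end{proposition}

Both follow from a Peierls argument.

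\begin{claim}\label{clm:peierls}
For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that $-\delta\le h\le0$ and that $\sR_h(\gamma)\le\exp(\frac32\tau\diam\gamma+\delta|\gamma|)$ for all closed $\gamma$. Then for every $V$, the cluster bound of Lemma~\ref{lem:thin} holds under $\mu^+_{h,V}$, and $\langle\sigma_v\rangle^+_{h,V}\ge(1-\eta)m$ for all $v$.
\end{claim}

\begin{proof}
By FKG we may take $V$ to be a rectangle. Since $h\le0$, FKG and \eqref{eq:weight} give $W_h\le W_0\sR_h$. A closed contour has $\tau_K(\gamma)\ge2\tau(\diam\gamma-2K)$. For $K$ large and then $\delta$ small, we therefore have $\sR_h\le Ce^{4\tau_K/5}$. By \eqref{eq:skel}, the contours of diameter at least $n$ around $v$ have total $W_h$-weight at most $Ce^{-cn}$. This is the cluster bound.

Next, decompose according to the outer boundary of the minus cluster of $v$. This gives $\mu^+_{h,V}(\sigma_v=-1)=\sum_\gamma W_h(\gamma)P_h(\gamma)$, where $P_h(\gamma)$ is the conditional probability that $v$ is joined to the inner side of $\gamma$ by minuses. If $\diam\gamma<n$, then $W_hP_h\le e^{4\delta n^2}W_0P_0$. Hence
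\[
\mu^+_{h,V}(\sigma_v=-1)\le e^{4\delta n^2}\tfrac{1-m}2+Ce^{-cn}.
\]
Take $n$ large and then $\delta$ small.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem:thin}}}]
By FKG it suffices to treat the field $-\lambda\one_{\sS_L}$. For $h_t=-\lambda\one_{\sS_L}-t\one_I$ we have $\sR_{h_t}(\gamma)\le\exp(2(\lambda L+t)\diam\gamma)$. So the claim applies, with $\eta=\frac12$, for all $t$ in a fixed interval $[0,t_0]$. Taking $t=0$ gives the first assertion. The second follows from Markov's inequality and
\[
\log\Big\langle e^{-t_0\sum_I\sigma_v}\Big\rangle^+_{h_0,V}=-\int_0^{t_0}\sum_{v\in I}\langle\sigma_v\rangle^+_{h_t,V}\,dt\le-\tfrac12t_0m|I|.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:tilt}}}]
By \eqref{eq:mix}, the derivative of $\log\mu^+_{s,\Lambda}(\sigma_\Delta\equiv+)$ in the constant field $s\ge0$ lies in $[0,C|\gamma|]$. It remains to bound $\sR_\lambda$. For any set $A$,
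\begin{equation}\label{eq:R}
-\log\sR_{\lambda\one_A}=\log\sR_{-\lambda\one_A}=\int_{-\lambda}^\lambda\sum_{v\in D\cap A}\langle\sigma_v\rangle^+_{s\one_A,D\setminus\Delta}\,ds .
\end{equation}
If $v$ is at distance at least $C_\eta$ from $D^c$, its magnetization here is at most $(1+\eta)m$, by comparison with a fixed box around $v$. Thus \eqref{eq:R} is at most $(1+\eta)\alpha|D\cap A|+C_\eta\lambda|\gamma|$, for arcs and closed contours alike. With $A=\mathbb Z^2$ this proves the lower bound.

With $A=\sS$ and $\gamma$ closed, we have $\alpha|D\cap\sS|\le(\tau+\alpha)\diam\gamma$. So the same estimate shows that $h=-\lambda\one_\sS$ satisfies the hypothesis of Claim~\ref{clm:peierls}. By FKG, every magnetization in \eqref{eq:R} with $A=\sS$ is then at least $(1-\eta)m$. Finally $\sR_\lambda\le\sR_{\lambda\one_\sS}$, because $\partial_{h_v}\log\sR_h=\langle\sigma_v\rangle^-_{h,D\setminus\Delta}-\langle\sigma_v\rangle^+_{h,D\setminus\Delta}\le0$.
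\end{proof}

\section{Right tail at macroscopic heights}\label{sec:ld}

In this section we prove Theorem~\ref{thm:ld}. Write $\mu=\mu^\pm_{\lambda,N}$. In integrals, $y$ denotes the height above the floor and $z_1$ the horizontal coordinate.

\subsection{Proof of the upper bounds}
We treat both bounds at once. For \eqref{eq:ld+}, \emph{mark} the edge of $\sI$ at $(x,\hgt_x^+)$, and set $s_1=s_2=0$ and $\mathcal J=2S(H)$. For \eqref{eq:ld-}, mark the edge at $(x,\hgt_x^-)$, let $s_1,s_2$ be the maximizers in \eqref{eq:J} for $d=x$ and $d=N-x$, and set $\mathcal J=J(x,H)+J(N-x,H)$. Fix a small $\eta>0$ and let $b=\lfloor\eta/\alpha\rfloor<H$.

\subsubsection{Extracting an arc}
Call a column $a$ \emph{low} if $\hgt_a^-<b$. The vertical segments under the edges at $(a,\hgt_a^-)$ are disjoint crosscuts of the region below $\sI$. Hence $\sI$ traverses these edges eastwards and in the order of $a$.

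Suppose the marked edge is above height $H$. Take the stretch of $\sI$ that contains it and runs between the edges of two consecutive low columns $a<a'$, both edges included. If there is no low column on one side, continue to the end of $\sI$ on that side. Extend the stretch down to the floor along the lines $z_1=a-\frac12$ and $z_1=a'+\frac12$. Any edge of $\sI$ on these two segments comes before, respectively after, the stretch, so the result is an arc $\gamma$. Let $I$ be its base and $\ell=|I|$. The set $D(\gamma)$ contains the lowest $b$ sites of at least $\ell-2$ columns.

Let $\mathcal E_\gamma$ be the event that the spins of $\Delta\cap\Lambda_N$ are minus in $D$ and plus outside $D$. If $\gamma$ is the extracted arc, these requirements hold except on $Cb$ sites determined by $\gamma$. By finite energy, $\gamma$ is extracted with probability at most $e^{Cb}\mu(\mathcal E_\gamma)$.

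The required pluses are more likely under $\mu^I_{\lambda,\Lambda_N}$ than under $\mu$. Given these pluses, the two measures agree in $D$. Therefore
\begin{equation}\label{eq:extract}
\mu(\gamma\text{ is extracted})\le e^{Cb}\,W_\lambda(\gamma)/G_\lambda(I).
\end{equation}
Choose $\eta'\in(0,\eta)$ with $(1-3\eta')(\tau+\eta/2)\ge\tau+\eta'$. Concatenate contours from (D) in a row of disjoint, long and flat rectangles of fixed size, going alternately up and down. The resulting arcs have $|D|+|\gamma|\le C_{\eta'}\ell$, so Proposition~\ref{prop:tilt} gives
\begin{equation}\label{eq:Glow}
G_\lambda(I)\ge c_{\eta'}e^{-(\tau+\eta')\ell}.
\end{equation}

\subsubsection{The cost of an arc}
Fix $K$ so that \eqref{eq:skel} holds with $\eta'$. Split $\gamma$ at the midpoint of the marked edge into $\gamma_1$ and $\gamma_2$. Set
\[
g_i(y)=\tau\wedge\Big(s_i+\alpha\big((y\wedge\tfrac\tau\alpha)-b\big)_+\Big),\qquad\xi_i(y)=\big(\tau-g_i(y),\,(-1)^{i-1}\kappa(g_i(y))\big).
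\]
By (B) and \eqref{eq:kappa}, $\xi_i(y)\cdot z\le\tau(z)$ for all $y$ and $z$. The oscillation of $\xi_i$ over a skeleton step is $o(1)$. Hence
\[
\sum_{i=1,2}\int_{\gamma_i}\xi_i\cdot dz\le(1+o(1))\tau_K(\gamma)+C_K .
\]
We bound the left side from below. Since $g_i(y)\ge\min\{\tau,s_i+\alpha y\}-\eta$ and $\kappa$ is $\frac12$-H\"older, the vertical component on $\gamma_i$ contributes at least $\int_0^H\kappa(s_i+\alpha y)dy-C\sqrt\eta H$. For the horizontal components, Green's formula and $0\le g_i'\le\alpha\one_{[b,\tau/\alpha]}$ give
\[
\sum_i\int_{\gamma_i}g_i\,dz_1\le s_1x+s_2(N-x)+\alpha|D\cap\sS|-\alpha b(\ell-2)+C .
\]
For \eqref{eq:ld+} we have $g_1=g_2$ and apply Green's formula to $D$. For \eqref{eq:ld-} we apply it to the two parts into which the vertical segment under the marked edge cuts $D$. Altogether,
\[
(1+o(1))\tau_K(\gamma)+\alpha|D\cap\sS|\ge(\tau+\eta/2)\ell+\mathcal J-C\sqrt\eta H-C_K .
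\]
Multiply this by $1-3\eta'$ and combine it with Proposition~\ref{prop:tilt}, \eqref{eq:Glow} and the first bound in \eqref{eq:skel}. As $\mathcal J\le2\tau H$ and $b\le C\eta H$, the right side of \eqref{eq:extract} is at most
\[
C_{\eta',K}\,W_0(\gamma)\,e^{(1-2\eta')\tau_K(\gamma)}\,e^{-\mathcal J+C\sqrt\eta H}.
\]
The initial vertex of $\gamma$ is within $C\tau_K(\gamma)+C_K$ of column $x$. So we can sum over $\gamma$ by \eqref{eq:skel}, using the spare factor $e^{-\eta'\tau_K}$ for the initial vertex. Letting $\eta\downarrow0$ after $\lambda\downarrow0$ completes the proof.\qed

\subsection{Proof of the lower bound}
Let $s_1,s_2$ be the maximizers above and $d_i=(\kappa(s_i+\alpha H)-\kappa(s_i))/\alpha$. By optimality, $d_1=x\wedge d_*(H)$ and $s_1d_1=s_1x$, and similarly for $d_2$ and $N-x$. In particular $d_i\asymp1/\lambda$. Let $\Gamma_1,\Gamma_2$ be the curves
\[
z_1=x\mp\frac{\kappa(s_i+\alpha H)-\kappa(s_i+\alpha y)}\alpha,\qquad0\le y\le H,
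\]
and let $A_i$ be the area between $\Gamma_i$ and column $x$. Put $g=\tau\wedge(s_i+\alpha y)$. Since $|dz_1|=\kappa'(g)\,dy$, the maximum in (B) for the vector $(|dz_1|,dy)$ is attained at $(\tau-g,\kappa(g))$. Hence the integrated surface tensions satisfy
\begin{equation}\label{eq:opt}
\sum_{i=1,2}\big(\tau(\Gamma_i)+\alpha A_i\big)=\tau(d_1+d_2)+\mathcal J .
\end{equation}
By monotonicity we may shrink the box to have base $I=\llb x-d_1,x+d_2\rrb$. Then $G_\lambda(I)\le Ce^{-\tau(d_1+d_2)}$ by (E).

Fix $\eta$ small and then $K$ large. Contract each $\Gamma_i$ horizontally so that it stays at distance $\eta d_i$ from column $x$ and from the side of the box. Discard its nearly horizontal initial part, which has length $O(\eta/\lambda)$. Approximate the rest by a rising polygonal line whose sides have length about $K$ and make an angle at least $\eta$ with both axes, zigzagging where the curve is nearly vertical. These changes increase \eqref{eq:opt} by at most $C\eta H$.

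Replace each side by a contour from (D), separating consecutive rectangles by one vertical edge. Join the two halves at height $H+\frac12$, and join them to the corners, by fixed paths of length $O(\eta/\lambda)$. We obtain a family of arcs with $\hgt_x^->H$ and total $W_0$-weight at least $\exp(-\tau(\Gamma_1)-\tau(\Gamma_2)-C\eta H)$. Each of them has $|\gamma|\le C_KH$ and $\alpha|D|\le\alpha(A_1+A_2)+C\eta H$. By Proposition~\ref{prop:tilt}, \eqref{eq:opt} and $\alpha A_i\le\tau H$, the family has probability at least $e^{-\mathcal J-C\eta H}$.\qed

\section{The transfer matrix and its domain wall states}\label{sec:tm}

We now work in the strip $\sS_L$. After recalling the zero-field diagonalization, we derive an equation for the eigenvectors in a field and locate the bottom of the spectrum.

\subsection{Zero field}
Let $\cH$ be the space of real functions of $(\sigma_{-1},\dots,\sigma_{L-1})\in\{\pm1\}^{L+1}$, with Euclidean inner product $(\cdot,\cdot)$, and set $\sigma_L=1$. It splits as $\cH^+\oplus\cH^-$ according to the boundary spin $\sigma_{-1}$. Let $X_i$ flip $\sigma_i$, and define $\beta^*$ by $\tanh\beta^*=e^{-2\beta}$. Then $\tau=2\beta-2\beta^*$ and $\sinh2\beta\sinh2\beta^*=1$. The column-to-column transfer matrix, normalized to have norm one, is
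\[
T\propto V_1^{1/2}V_2V_1^{1/2},\qquad V_1=\exp\Big(\beta\sum_{j=0}^L\sigma_{j-1}\sigma_j\Big),\quad V_2=\exp\Big(\beta^*\sum_{i=0}^{L-1}X_i\Big).
\]
For $0\le j\le L$ let $F_j=X_{-1}\cdots X_{j-1}$. Define a symmetric matrix $\sC$ on $\mathbb R^{\llb0,L\rrb}$ by
\begin{equation}\label{eq:C}
(\sC f)_j=(1+\cosh\tau)f_j-\tfrac12(f_{j-1}+f_{j+1}),\qquad f_{-1}:=\rho f_0,\quad f_{L+1}:=\rho'f_L,
\end{equation}
where $\rho=\tanh\beta\tanh\beta^*$ and $\rho'=\coth\beta\tanh\beta^*$ lie in $(0,1)$. Then
\[
\cD(f):=(f,(\sC-\cosh\tau)f)=\tfrac12\sum_{j=0}^{L-1}(f_{j+1}-f_j)^2+\tfrac{1-\rho}2f_0^2+\tfrac{1-\rho'}2f_L^2,
\]
and the spectrum of $\sC$ lies in $(\cosh\tau,\cosh\tau+2]$. Put $\st=\sC-\sqrt{\sC^2-1}$. The next lemma is the classical free-fermion solution \cite{K,SML,A}, in the form we need.

\begin{lemma}\label{lem:free}
The top eigenvalue of $T$ is simple, with a nonnegative unit eigenvector $\Omega\in\cH^+$. The vectors $\phi_j=\sigma_jF_j\Omega$, $0\le j\le L$, are orthonormal in $\cH^-$. Writing $\phi(f)=\sum_jf_j\phi_j$, we have $T\phi(f)=\phi(\st f)$. On the orthogonal complement of these vectors in $\cH^-$ we have $0\le T\le e^{-3\tau}$, and on that of $\Omega$ in $\cH^+$ we have $0\le T\le e^{-2\tau}$.
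\end{lemma}

\begin{proof}
The operators $a_j=\sigma_jF_j$ are symmetric with $a_j^2=1$. The operators $b_j=\sigma_{j-1}F_j$ are antisymmetric with $b_j^2=-1$. Distinct ones anticommute, and each exchanges $\cH^+$ and $\cH^-$. Conjugation by $V_1^{1/2}$ acts as
\[
a_j\mapsto a_j\cosh\beta+b_j\sinh\beta,\qquad b_j\mapsto b_j\cosh\beta+a_j\sinh\beta.
\]
Conjugation by $V_2$ fixes $b_0$ and $a_L$, and for $j<L$ acts as
\[
a_j\mapsto a_j\cosh2\beta^*-b_{j+1}\sinh2\beta^*,\qquad b_{j+1}\mapsto b_{j+1}\cosh2\beta^*-a_j\sinh2\beta^*.
\]
Write $a(f)=\sum f_ja_j$. Composing these maps shows that $Ta(f)T^{-1}$ equals $a(\sC f)$ plus a combination of the $b_j$. Adding the transpose gives
\[
Ta(f)T^{-1}+T^{-1}a(f)T=2a(\sC f).
\]
Let $u^k$ be orthonormal eigenvectors of $\sC$, with eigenvalues $\cosh\epsilon_k$. The numbers $\epsilon_k>\tau$ are distinct, as $\sC$ is a Jacobi matrix. The last identity implies that $a(u^k)=c_k+c_k^{\top}$ with $Tc_kT^{-1}=e^{\epsilon_k}c_k$.

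The anticommutators of the $c_k$ and $c_k^\top$ are scalars, hence invariant under conjugation by $T$. So they all vanish, except for $c_kc_k^\top+c_k^\top c_k=a(u^k)^2=1$. A top eigenvector $\Omega$ is annihilated by every $c_k$. The $2^{L+1}$ vectors $c^\top_{k_1}\cdots c^\top_{k_n}\Omega$ thus form an orthonormal eigenbasis, with eigenvalues $e^{-\epsilon_{k_1}-\dots-\epsilon_{k_n}}$. Since $G_0(I)\le C$ by (E), the top eigenvector lies in $\cH^+$. Then $\cH^-$ corresponds to odd $n$, and $\phi(u^k)=c_k^\top\Omega$.
\end{proof}

\subsection{Localization of the wall states}
From now on, unless stated otherwise, we assume
\begin{equation}\label{eq:L}
L\ge w^2,\qquad\lambda L\to0 .
\end{equation}
The \emph{wall position} $Y\in\llb0,L\rrb$ of a column is the largest minimizer of $j\mapsto\sum_{0\le i<j}\sigma_i$. It is a decreasing function of $\sigma$. Let
\[
M=\sum_{i=0}^{L-1}(\sigma_i-m),\qquad B=e^{-\lambda M},\qquad T_\lambda=B^{-1/2}TB^{-1/2},\qquad\zeta_j=(B-e^{\alpha j})\phi_j .
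\]
Then $T_\lambda$ is the transfer matrix with field $\lambda$, and $B=1+O(\lambda L)$ uniformly.

The probability measure $\pi_j=\phi_j^2$ is the law of a column under $\mu^+_{0,\sS_L}$, with the spins below $j$ reversed. For $v\in\cH^-$, let $\|v\|_{(j)}$ be the $L^4(\pi_j)$-norm of $v/\phi_j$.

\begin{lemma}\label{lem:loc}
For all $j,k,y\in\llb0,L\rrb$ and $v,v'\in\cH^-$:
\begin{enumerate}
\item[(a)] $\|\one_{Y=y}v\|\le e^{-c|y-j|}\|v\|_{(j)}$, and hence $(|v|,|v'|)\le Ce^{-c|j-k|}\|v\|_{(j)}\|v'\|_{(k)}$;
\item[(b)] $\|Tv\|_{(j)}\le e^{2\beta}\|v\|_{(j)}$;
\item[(c)] $\|\zeta_j\|_{(j)}\le C\lambda\sqrt L$ and $|(\phi_j,\zeta_k)|\le C\lambda e^{-c|j-k|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y=y>j$ then $\sum_{j\le i<y}\sigma_i\le0$. If $Y=y<j$ then $\sum_{y\le i<j}\sigma_i\ge0$. So $\pi_j(Y=y)\le e^{-c|y-j|}$ by Lemma~\ref{lem:thin}. Cauchy--Schwarz gives the first bound, and summing over $y$ gives the second.

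(b) The operators $T$ and $F_jTF_j$ differ only in the sign of one vertical coupling, so $T\le e^{2\beta}F_jTF_j$ entrywise. As $|\phi_j|=F_j\Omega$, the map $g\mapsto|\phi_j|^{-1}F_jTF_j(g|\phi_j|)$ is a Markov operator preserving $\pi_j$. It is therefore a contraction of $L^4(\pi_j)$.

(c) Let $M_j=M+2mj$, so that $\zeta_j=e^{\alpha j}(e^{-\lambda M_j}-1)\phi_j$. By the consequences of (A), we have $\pi_j(M_j)=O(1)$ and $\pi_j(M_j^4)\le CL^2$. This gives the first bound. Next,
\[
|(\phi_j,\zeta_k)|\le C\lambda|(\phi_j,M_k\phi_k)|+C\lambda^2(|\phi_j|,M_k^2|\phi_k|).
\]
By (a) and $|M_k|\le|M_j|+2|j-k|$, the last term is at most $C\lambda^2Le^{-c|j-k|}$. For $j=k$ the first term is $O(\lambda)$.

Now let $j\ne k$. Unless $j\wedge k\le i<j\vee k$, the spin $\sigma_i$ commutes with both $a_j,a_k$ or anticommutes with both. In that case $a_j\sigma_ia_k$ is antisymmetric, and so $(\phi_j,\sigma_i\phi_k)=0$. Since also $(\phi_j,\phi_k)=0$, we get $|(\phi_j,M_k\phi_k)|\le|j-k|\,(|\phi_j|,|\phi_k|)$. Part (a) concludes the proof.
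\end{proof}

\subsection{The effective equation}
For $\Psi\in\cH^-$, write
\[
\psi:=B^{-1/2}\Psi=\phi(f)+\psi^\perp,
\]
with $\psi^\perp$ orthogonal to every $\phi_j$. We call $f$ the \emph{profile} of $\Psi$. Let $\Psi_1,\Psi_2,\dots$ be orthonormal eigenvectors of $T_\lambda$ on $\cH^-$, with eigenvalues $e^{-E_1}>e^{-E_2}\ge\cdots$ and profiles $f^n$. Define $j_n\in\mathbb R$ by $E_n=\tau+\alpha j_n$. Finally, put $\bar f_j=\sum_ke^{-c|j-k|}|f_k|$ for a small enough constant $c$.

\begin{proposition}\label{prop:eff}
If $j_n\le L$, then for $\Psi=\Psi_n$ and all $j,y\in\llb0,L\rrb$,
\begin{align}
\|\one_{Y=y}\psi^\perp\|&\le C\lambda\sqrt L\,\bar f_y,\label{eq:perp}\\
\big|(\sC f)_j-\cosh\big(\tau-\alpha(j-j_n)\big)f_j\big|&\le C\lambda\bar f_j.\label{eq:eff}
\end{align}
\end{proposition}

\begin{proof}
Let $U=e^{-E_n}B$, so that $T\psi=U\psi$. Since $\tau-2\lambda L\le E_n\le\tau+\alpha L$, we have $U=e^{-\tau}+o(1)$. Let $P$ be the projection onto the span of the $\phi_j$, and let $Q=1-P$. By Lemma~\ref{lem:free}, the operator $A=Q(1-U+T)Q$ has norm at most $1-c$. Solving $Q(U-T)\psi=0$ for $\psi^\perp$ gives
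\[
\psi^\perp=\sum_kf_k\chi_k,\qquad\chi_k=-e^{-E_n}\sum_{i\ge0}A^iQ\zeta_k .
\]
For a small fixed $\theta>0$, consider the norm
\[
\mathcal N_k(v)=\inf\Big\{\sum_je^{\theta|j-k|}\|v_j\|_{(j)}:\ v=\sum_jv_j\Big\}.
\]
The operator $U$ is bounded in this norm. So is $T$, by Lemma~\ref{lem:loc}(b), and so is $P$, by Lemma~\ref{lem:loc}(a) and $\|\phi_j\|_{(j)}=1$. The bounds are uniform in $k$ and $L$. Also $\|\one_{Y=y}v\|\le e^{-\theta|y-k|}\mathcal N_k(v)$. Using both norms,
\[
\|\one_{Y=y}A^iQ\zeta_k\|\le C\lambda\sqrt L\,\min\big\{(1-c)^i,\ C^ie^{-\theta|y-k|}\big\}.
\]
Summing over $i$ yields $\|\one_{Y=y}\chi_k\|\le C\lambda\sqrt Le^{-c|y-k|}$, and hence \eqref{eq:perp}.

Put $u_j=e^{-E_n+\alpha j}$. The inner product of $T\psi=U\psi$ with $\phi_j$ reads
\[
(\st f)_j=u_jf_j+e^{-E_n}(\zeta_j,\phi(f))+e^{-E_n}(\zeta_j,\psi^\perp)=u_jf_j+O\big((\lambda+\lambda^2L)\bar f_j\big),
\]
by Lemma~\ref{lem:loc} and \eqref{eq:perp}. The entries of $\st^{-1}=\sC+\sqrt{\sC^2-1}$ are $O(e^{-c|j-k|})$. Indeed, $\sC$ is tridiagonal, and a function analytic near $[\cosh\tau,\cosh\tau+2]$ is approximated there by polynomials at an exponential rate.

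Apply $\st^{-1}$ to the last display and use $|u_j-u_k|\le C\lambda|j-k|$. After decreasing the constant in $\bar f$, this gives $(\st^{-1}f)_j=u_j^{-1}f_j+O(\lambda\bar f_j)$. Since $\st+\st^{-1}=2\sC$, we obtain \eqref{eq:eff}.
\end{proof}

\subsection{The bottom of the spectrum}
Say that a family of unit vectors $\Psi\in\cH^-$ has \emph{low energy} if $(\Psi,(1-e^\tau T_\lambda)\Psi)\le Cw^{-2}$. The \emph{rescaled profile} is the linear interpolation of $j/w\mapsto\sqrt wf_j$, with $f$ extended by zero.

\begin{lemma}\label{lem:compact}
For every $\Psi\in\cH^-$,
\begin{equation}\label{eq:coercive}
(\Psi,(1-e^\tau T_\lambda)\Psi)\ge c\Big(\cD(f)+\lambda\sum_jjf_j^2+\|\psi^\perp\|^2\Big)-C\lambda\|f\|^2 .
\end{equation}
For a family of low energy, $\|\Psi-\phi(f)\|\to0$, and the rescaled profiles are precompact in $L^2(\mathbb R_+)$ and locally uniformly. Every limit has norm one and vanishes at $0$.
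\end{lemma}

\begin{proof}
The left side of \eqref{eq:coercive} is $(\psi,B\psi)-e^\tau(\psi,T\psi)$. By Lemma~\ref{lem:loc}, we have $\|\sum f_k\zeta_k\|\le C\lambda\sqrt L\|f\|$ and $|(\phi(f),\sum f_k\zeta_k)|\le C\lambda\|f\|^2$. Therefore
\begin{equation}\label{eq:Bform}
(\psi,B\psi)=\sum_je^{\alpha j}f_j^2+O(\lambda)\|f\|^2+(1+O(\lambda L))\|\psi^\perp\|^2 .
\end{equation}
By Lemma~\ref{lem:free}, $e^\tau(\psi,T\psi)\le\|f\|^2-c\cD(f)+e^{-2\tau}\|\psi^\perp\|^2$. This proves \eqref{eq:coercive}. At low energy it shows that $\|\psi^\perp\|\to0$, and that the rescaled profiles $\varphi$ satisfy $w\varphi(0)^2+\int(\varphi'^2+r\varphi^2)\,dr\le C$. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:spec}
We have $j_1=\omega w+O(1)$ and $j_2-j_1\ge cw$. For a suitable sign of $\Psi_1$, its rescaled profile converges to $\varphi_1(r)=\Ai(r-\omega)/\Ai'(-\omega)$. If $j_n\le L$, then
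\begin{equation}\label{eq:count}
n\le C(j_n/w)^{3/2}\qquad\text{and}\qquad w\|f^n\|_\infty^2\le C(j_n/w)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By convexity, $e^\tau\st\ge1-(\sC-\cosh\tau)/\sinh\tau$. Take $\psi=\phi(f)$ with $f_j=w^{-1/2}\varphi(j/w)$, where $\varphi\in C_c^\infty(0,\infty)$ has norm one. By \eqref{eq:Bform} and the identity $(2w^2\sinh\tau)^{-1}=\alpha w$,
\[
E_1-\tau\le(1+o(1))\,\alpha w\int(\varphi'^2+r\varphi^2)\,dr .
\]
The infimum of the integral is $\omega$, so $\limsup j_1/w\le\omega$. Also $j_1\ge-C$ by \eqref{eq:coercive}.

Suppose that $j_n/w\to a<\infty$ along a subsequence. We have
\begin{equation}\label{eq:coshexp}
\cosh(\tau-\alpha(j-j_n))=\cosh\tau-\tfrac12w^{-3}(j-j_n)+O\big(\lambda^2(j-j_n)^2\big).
\end{equation}
By Lemma~\ref{lem:compact} and \eqref{eq:eff}, every limit of the rescaled profiles is a normalized solution of $\varphi''=(r-a)\varphi$ with $\varphi(0)=0$. It is thus a multiple of $\Ai(r-a)$, and $\Ai(-a)=0$. Orthogonal eigenvectors have orthogonal limits. This proves $j_1/w\to\omega$, the convergence to $\varphi_1$, and $j_2-j_1\ge cw$.

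To refine the estimate on $j_1$, let $z_j=\Ai((j+\iota)/w-\omega)$ with $\iota=1/(1-\rho)$. This choice makes $z_{-1}-\rho z_0=O(w^{-2})$. Since $L\ge w^2$,
\[
(\sC z)_j=\big(\cosh\tau-\tfrac12w^{-3}(j-\omega w)\big)z_j+O(w^{-3}e^{-j/w})+O(w^{-2})\one_{j=0}.
\]
Insert this, \eqref{eq:eff} and \eqref{eq:coshexp} into $(\sC z,f^1)=(z,\sC f^1)$. We find
\[
w^{-3}\,|j_1-\omega w|\,|(z,f^1)|\le Cw^{-5/2}+Cw^{-2}|f_0^1|.
\]
Here $(z,f^1)\asymp\sqrt w$, and $|f_0^1|\le C/w$ by \eqref{eq:coercive}. So $j_1=\omega w+O(1)$.

Finally, let $j_n\le L$. On the span of $\Psi_1,\dots,\Psi_n$, \eqref{eq:coercive} shows that $\Psi\mapsto f$ is injective and that
\[
\cD(f)+\lambda\sum_jjf_j^2\le C_0\lambda j_n\|f\|^2 .
\]
In particular, half of $\|f\|^2$ comes from $j\le2C_0j_n$. Cut this range into blocks of length about $c(\lambda j_n)^{-1/2}$. For small $c$, the Poincar\'e inequality shows that a nonzero such $f$ cannot have mean zero on every block. So $n$ is at most the number of blocks, which is the first bound in \eqref{eq:count}. The second follows from $\|f\|_\infty^2\le C\cD(f)^{1/2}\|f\|$.
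\end{proof}

\section{Right tail for the one-point height distribution}\label{sec:tail}

Let $\nu_d$ be the Ising measure with field $\lambda$ on $\llb-d+1,d-1\rrb\times\llb0,L-1\rrb$, with minus boundary spins below and plus elsewhere. Let $Y$ be the wall position of column $0$. Theorem~\ref{thm:main} rests on the following two propositions, both under assumption \eqref{eq:L}.

\begin{proposition}\label{prop:Y}
If $w\ll H\le L/3$ and $d\ge(1+\e)d_*(H)$, then $\nu_d(Y>H)\sim p(H)$. Moreover, $\sum_ye^{-c|y-H|}\nu_d(Y=y)=o(p(H))$ for each fixed $c>0$.
\end{proposition}

\begin{proposition}\label{prop:compare}
For all $d$ and $H$, and either choice of sign,
\[
\nu_d\big(\{\hgt_0^\pm>H\}\,\triangle\,\{Y>H\}\big)\le C\sum_ye^{-c|y-H|}\nu_d(Y=y).
\]
\end{proposition}

We first deduce the theorem, and then prove Proposition~\ref{prop:Y}. Proposition~\ref{prop:compare} is proved in Section~\ref{sec:compare}.

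\subsection{Proof of Theorem~\ref{thm:main}}
Under the hypotheses of Proposition~\ref{prop:Y}, the two propositions give
\begin{equation}\label{eq:strip}
\nu_d(\hgt_0^\pm>H)\sim p(H).
\end{equation}
Write $\mu=\mu^\pm_{\lambda,N}$. It suffices to prove the lower bound for $\hgt^-_x$ and the upper bound for $\hgt^+_x$.

\medskip\noindent\textbf{Lower bound.}
Take $d=x\wedge(N-x)$ and $L=3H\vee\lceil w^2\rceil$. Then $L\ll d_*(H)\le N$, so the rectangle centered at column $x$ fits inside $\Lambda_N$. By monotonicity, $\mu(\hgt_x^->H)\ge\nu_d(\hgt_0^->H)\sim p(H)$.

\medskip\noindent\textbf{Upper bound.}
Let $d=\lceil\lambda^{-2}\rceil$. After enlarging the box, we may assume that $x\wedge(N-x)\ge d$. We have $p(H)=e^{-o(H)}$, whereas \eqref{eq:ld+} bounds the probability of exceeding $\e'/\lambda$ by $e^{-c_{\e'}/\lambda}$, for each fixed $\e'>0$. We can therefore choose $L\ge8H$ satisfying \eqref{eq:L}, with $\lambda L\to0$ so slowly that
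\begin{equation}\label{eq:apriori}
\max_a\mu(\hgt_a^+>L/4)\le\lambda^3p(H).
\end{equation}
Note also that $e^{-cL}\le\lambda^3p(H)$.

Let $A$ be the event that some $(x,y)$ with $H\le y\le L/4$ is joined by minuses either to the bottom boundary or to distance $L/8$. This event is decreasing, and $\{\hgt_x^+>H\}\subset A\cup\{\hgt_x^+>L/4\}$.

Let $\mathsf{Cross}$ be the event of a horizontal plus crossing of $\llb x-d,x+d\rrb\times\llb L/2,L-1\rrb$. Conditioning on $\sI$ and using (A) and \eqref{eq:apriori}, we get $\mu(\mathsf{Cross}^c)=o(p(H))$. Conditioning on the highest crossing and using FKG, we get $\mu(A\cap\mathsf{Cross})\le\tilde\nu_d(A)$. Here we center the rectangle at column $x$, and $\tilde\nu_d$ is $\nu_d$ with minus spins on the two vertical sides.

The event $A$ depends only on the columns within distance $L$ of $x$. Their laws under $\nu_d$ and $\tilde\nu_d$ are determined by the boundary vectors $T_\lambda^{d-L}v$, where $v$ is the indicator of a constant column. Since $\Psi_1^2$ is the law of a column in the infinite strip, finite energy gives $|(v,\Psi_1)|\ge e^{-CL}$. By Proposition~\ref{prop:spec}, $E_2-E_1\ge c\lambda^{2/3}$. Therefore
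\[
|\tilde\nu_d(A)-\nu_d(A)|\le\exp(CL-c\lambda^{2/3}d)=o(p(H)).
\]
Finally, conditioning on the interface and using (A) gives $\nu_d(A)\le\nu_d(\hgt_0^+>H)+CLe^{-cL}$. By \eqref{eq:strip} and \eqref{eq:apriori}, we conclude that $\mu(\hgt_x^+>H)\le(1+o(1))p(H)$.\qed

\subsection{Tails of the eigenvectors}
For $t>0$, let $g(t)=(t/w)^{-1/4}e^{-S(t)}$. Put $A_0=(2\sqrt\pi\Ai'(-\omega))^{-1}$.

\begin{lemma}\label{lem:wkb}
If $j_n\le L/2$, then
\begin{equation}\label{eq:wkbup}
\bar f^n_j\le C\|f^n\|_\infty\,g\big((j-j_n)\vee w\big)\qquad\text{for all }j.
\end{equation}
If $w\ll j\le3L/4$, then $f_j^1=(A_0+o(1))\,w^{-1/2}g(j-j_1)$.
\end{lemma}

\begin{proof}
Write $f=f^n$, $t=j-j_n$ and $k=k(t)=\kappa(\alpha t)$. For $t>0$, \eqref{eq:kappa} turns \eqref{eq:eff} into
\begin{equation}\label{eq:Lf}
|(\cL f)_j|\le C\lambda\bar f_j,\qquad\text{where}\quad(\cL f)_j:=2\cosh k(t)\,f_j-f_{j-1}-f_{j+1}.
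\end{equation}

\noindent\textbf{Barriers.}
Let $t\ge w$. By \eqref{eq:expand}, $k\asymp\sqrt{\lambda t}=o(1)$, $k'=\frac k{2t}(1+O(\lambda t))$ and $k''=O(t^{-2})$. Hence
\begin{align*}
\frac{g(t+1)+g(t-1)}{g(t)}&=2e^{-k'/2}\cosh\Big(k+\frac1{4t}\Big)+O(t^{-2})\\
&=2\cosh k+\Big(\frac{\sinh k}{2t}-k'\cosh k\Big)+O(t^{-2})=2\cosh k+O(\lambda+t^{-2}).
\end{align*}
Let $\vartheta(t)=\sqrt{\lambda t}-(t/w)^{-3/2}$, so that $k\vartheta'\asymp\lambda+t^{-2}$. Set $g_\pm=ge^{\pm K\vartheta}$. The same expansion gives
\[
\cL g_\pm/g_\pm=\pm2K\vartheta'\sinh k+O(\lambda+t^{-2})+O\big(K\vartheta'/t+K^2\vartheta'^2\big).
\]
On $t\ge R_0w$, both $1/(tk)$ and $\vartheta'/k$ are small if $R_0$ is large. So for every large $K$, and all $R_0$ large enough in terms of $K$,
\begin{equation}\label{eq:barrier}
\pm\cL g_\pm\ge cK\lambda\,g_\pm\quad\text{and}\quad K|\vartheta|\le1\qquad\text{for }j\ge j_0:=\lceil j_n+R_0w\rceil,
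\end{equation}
with $c$ independent of $K$.

\smallskip\noindent\textbf{Upper bound.}
Let $\hat g_j=g_+((j\vee j_0)-j_n)$. Suppose that $\Theta=\max_j|f_j|/\hat g_j$ is attained at some $j>j_0$, where we may assume $f_j>0$. The increments of $\log\hat g$ are $o(1)$, so $\bar f_j\le C\Theta\hat g_j$. Also $f_{j\pm1}\le\Theta\hat g_{j\pm1}$; when $j=L$ this uses $\rho'<1$ in \eqref{eq:C}. Thus
\[
(\cL f)_j\ge\Theta(\cL\hat g)_j\ge cK\lambda\Theta\hat g_j,
\]
which contradicts \eqref{eq:Lf} for large $K$. So the maximum is attained at some $j\le j_0$, and $\Theta\le\|f\|_\infty/\hat g_{j_0}$. Fixing $K$ and $R_0$ gives \eqref{eq:wkbup}.

\smallskip\noindent\textbf{Asymptotics.}
Let $n=1$. By \eqref{eq:count}, \eqref{eq:wkbup} and \eqref{eq:Lf}, we have $\sqrt w|\cL f|\le C_1\lambda g$ for $t\ge w$. Fix $\eta\in(0,\frac12)$, and consider
\[
D^+=(1+\eta)A_0g_+-\sqrt wf,\qquad D^-=\sqrt wf-(1-\eta)A_0g_- .
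\]
Choose $K$ anew, so large in terms of $C_1$ that \eqref{eq:barrier} gives $\cL D^\pm\ge0$ for $j\ge j_0$. By Proposition~\ref{prop:spec},
\[
\sqrt wf_{j_0}\to\frac{\Ai(R_0)}{\Ai'(-\omega)},\qquad\text{while}\qquad g_\pm(j_0-j_1)\to R_0^{-1/4}\exp\big(-\tfrac23R_0^{3/2}\mp KR_0^{-3/2}\big).
\]
Since $\Ai(r)\sim(2\sqrt\pi)^{-1}r^{-1/4}e^{-\frac23r^{3/2}}$, we have $D^\pm_{j_0}\ge0$ if $R_0$ is large.

As $\cosh k>1$, neither $D^\pm$ can have a negative minimum in the interior of $\llb j_0,L\rrb$. At the right endpoint, $D_L^\pm\ge-Cg(L-j_1)$. This lower bound therefore holds on all of $\llb j_0,L\rrb$. For $w\ll j\le3L/4$ we have $g(L-j_1)=o(g(j-j_1))$ and $\vartheta\to0$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\subsection{The effect of the sides}
Let $v^\pm\in\cH^\pm$ be the indicator of the column with $\sigma_0=\dots=\sigma_{L-1}=1$. Put $v_n=T_\lambda^nv^-/\|T_\lambda^nv^-\|$. The law of column $0$ under $\nu_d$ is $v_d^2$. The next lemma shows that $v_n$ has a definite overlap with the ground state after one correlation length.

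\begin{lemma}\label{lem:overlap}
For $n_0=\lceil w^2\rceil$ we have $|(v_{n_0},\Psi_1)|\ge c$.
\end{lemma}

\begin{proof}
Let $Z_n^\pm=(v^\pm,T_\lambda^nv^\pm)$. We claim that
\begin{equation}\label{eq:Z}
Z_n^-/Z_n^+\asymp n^{-3/2}e^{-\tau n}\quad\text{for }n\in\{n_0,2n_0\},\qquad\text{and}\qquad Z_{2n_0}^+\ge cZ_{n_0}^+ .
\end{equation}
The ratio $Z_n^-/Z_n^+$ is a constant multiple of $G_\lambda$ for a rectangle with $n-1$ columns, so (E) gives the upper bound. For the lower bound, reduce the number of rows to $L_0=\lceil w\rceil$, which decreases $G_\lambda$. Then remove the field, which costs a constant factor because $\lambda nL_0\le C$.

Apply Lemma~\ref{lem:free} in this thinner strip. Let $u>0$ be the lowest unit eigenvector of $\sC$, with eigenvalue $\cosh\epsilon$. A test function gives $\epsilon\le\tau+CL_0^{-2}$. By \eqref{eq:C}, $u$ is concave and $u_j\le(1+j)u_0$, so $u_0^2\ge cL_0^{-3}$. All $(v^-,\phi_j)$ are positive, and $(v^-,\phi_0)=(v^+,\Omega)\ge e^{-CL_0}$. Thus
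\[
(v^-,T^nv^-)\ge e^{-\epsilon n}u_0^2\,(v^+,\Omega)^2,\qquad(v^+,T^nv^+)\le(v^+,\Omega)^2+e^{-2\tau n}\le2(v^+,\Omega)^2 .
\]
This proves the first part of \eqref{eq:Z}.

Return to $L$ rows, and let $e^{-E^+}$ and $\Omega_\lambda$ be the top eigenvalue and unit eigenvector of $T_\lambda$ on $\cH^+$. Let $\mathcal P_i$ be the event that column $i$ is all plus. Then
\[
1\le\frac{e^{nE^+}Z_n^+}{(v^+,\Omega_\lambda)^2}=\frac{\mu^+_{\lambda,\sS_L}(\mathcal P_n\mid\mathcal P_0)}{\mu^+_{\lambda,\sS_L}(\mathcal P_n)}\le2\qquad(n\ge n_0).
\]
For the last inequality, (A) shows that a vertical plus crossing between columns $0$ and $n$ has probability at least $1-CLe^{-cn}\ge\frac12$. Given the leftmost such crossing, $\mathcal P_n$ is at least as likely as it is given $\mathcal P_0$. Testing with $B^{1/2}\Omega$ gives $e^{E^+}\le(\Omega,B\Omega)\le1+C\lambda$, by Lemma~\ref{lem:loc}(c) with $j=k=0$. This proves the second part of \eqref{eq:Z}.

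The sequence $Z_n^-$ is log-convex, so \eqref{eq:Z} yields
\[
(v_{n_0},T_\lambda v_{n_0})=\frac{Z^-_{2n_0+1}}{Z^-_{2n_0}}\ge\Big(\frac{Z^-_{2n_0}}{Z^-_{n_0}}\Big)^{1/n_0}\ge e^{-\tau-C/n_0}.
\]
Thus $v_{n_0}$ has low energy. Let $\varphi$ be a subsequential limit of its rescaled profile. For bounded Lipschitz $\chi$, Lemma~\ref{lem:loc}(a) gives $\|\chi(Y/w)\phi(f)-\phi(\chi(\cdot/w)f)\|\le C_\chi\|f\|/w$. Hence
\[
(v_{n_0},\chi(Y/w)\Psi_1)\to\int\chi\varphi\varphi_1 .
\]
Since $v_{n_0}\ge0$ and $\Psi_1$ has constant sign, $\varphi\varphi_1$ has constant sign. As $\varphi\ne0$ and $\varphi_1>0$ on $(0,\infty)$, the limit of $(v_{n_0},\Psi_1)$ is nonzero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Y}}
Write $r=H/w$, $k=\kappa(\alpha H)\sim\sqrt r/w$ and $d_*=d_*(H)$. Note that $k\to0$ and $kH\to\infty$.

\subsubsection{The ground state}
Let $f=f^1$. The ratio $g(H+i-j_1)/g(H-j_1)$ is $e^{-ki+o(1)}$ for $0\le i=O(1/k)$, and it is at most $e^{-ki/2}$ for all $i\ge0$. By Lemma~\ref{lem:wkb} and $j_1=\omega w+O(1)$,
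\[
\sum_{j>H}f_j^2\sim\frac{A_0^2\,g(H-j_1)^2}{2kw}\sim p(H),\qquad\sum_{j>H}\bar f_j^2\le Cp(H),\qquad\bar f_H^2\le Ck\,p(H).
\]
By Lemma~\ref{lem:loc}(a), $\|\one_{Y>H}\phi(f)-\phi(f\one_{j>H})\|\le C\bar f_H$. By \eqref{eq:perp}, $\|\one_{Y>H}\psi^\perp\|^2\le C\lambda^2L\,p(H)$. As $B=1+o(1)$, we obtain
\begin{equation}\label{eq:ground}
\|\one_{Y>H}\Psi_1\|^2\sim p(H).
\end{equation}
The same two estimates give $\|\one_{Y=y}\Psi_n\|\le C\bar f^n_y$ whenever $j_n\le L$. With \eqref{eq:wkbup}, this yields
\begin{equation}\label{eq:dom}
\|\one_{Y\ge y}\Psi_1\|^2\le Cp(H)\,e^{o(1)|y-H|}\qquad\text{uniformly in }y.
\end{equation}

\subsubsection{The excited states}
Let $j_n\le H$. We have $g(t\vee w)\le e^{-S(t)}$. Also $S(a+b)\ge S(a)+S(b)$ for $a,b\ge0$, and $\sum_{b\ge0}e^{-2S(b)}\le Cw$. So \eqref{eq:wkbup} and \eqref{eq:count} give
\begin{equation}\label{eq:excited}
\|\one_{Y>H}\Psi_n\|\le Cr^{1/4}e^{-S(H-j_n)}\le Cr^{1/4}e^{-S(H-j_1)}e^{(E_n-E_1)d_*}.
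\end{equation}
The last step uses $S'\le k=\alpha d_*$ on $[0,H]$. For the same reason, $(E_n-E_1)d_*\ge S(H-j_1)$ when $j_n>H$.

By Lemma~\ref{lem:overlap}, $v_d$ is proportional to $\Psi_1+\Xi$, where
\[
\Xi=\sum_{n\ge2}\theta_ne^{-(E_n-E_1)(d-n_0)}\Psi_n,\qquad\sum_n\theta_n^2\le C.
\]
Here $d-n_0\ge(1+\e/2)d_*$ and $(E_2-E_1)d_*\ge c\sqrt r$, so $\|\Xi\|\to0$. Apply \eqref{eq:excited} to the terms with $j_n\le H$, of which there are at most $Cr^{3/2}$. Bound the sum of the other terms by orthogonality. This gives
\[
\|\one_{Y>H}\Xi\|\le Cr^2e^{-c\sqrt r}\,e^{-S(H-j_1)}=o\big(\sqrt{p(H)}\big).
\]
Together with \eqref{eq:ground}, it proves $\nu_d(Y>H)\sim p(H)$.

The argument applies equally to $H+i$ for fixed $i$, and $p(H+i)\sim p(H)$. Hence $\nu_d(Y=H+i)=o(p(H))$. By monotonicity in $d$, we have $\nu_d(Y=y)\le\|\one_{Y\ge y}\Psi_1\|^2$. The second assertion now follows from \eqref{eq:dom} and dominated convergence.\qed

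\section{Proof of the comparison between wall position and heights}\label{sec:compare}

It remains to prove Proposition~\ref{prop:compare}. Write $\nu=\nu_d$ and $\Sigma=\sum_ye^{-c|y-H|}\nu(Y=y)$.

Explore $\sI$ from its west end until it first meets column $0$. Call the explored part $\gamma_\west$, and let $Y_\west-\frac12$ be the height of its endpoint. The exploration reveals only the endpoints of the $\mathbb T$-edges it crosses, and these lie in the closed left half of the rectangle. Define $\gamma_\east$ and $Y_\east$ in the same way from the east end.

\begin{claim}\label{clm:reflect}
For all $j$ and $y$,
\[
\nu(Y_\west=j,\,Y=y)\le Ce^{-c|y-j|}\big(\nu(Y=y)+\nu(|Y-j|\le C)\big),
\]
and the same holds for $Y_\east$.
\end{claim}

\begin{proof}
Let $A=\{Y_\west=j\}$, and let $A'$ be the mirror image of this event in column $0$. Given that column, the two halves of the configuration are independent, and they have the same law up to reflection. By Cauchy--Schwarz,
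\begin{equation}\label{eq:CS}
\nu(A,\,Y=y)\le\nu(Y=y)^{1/2}\,\nu(A\cap A',\,Y=y)^{1/2}.
\end{equation}
On $A\cap A'$, reveal $\gamma_\west$ and the path given by the mirror-image exploration of the right half. Together they form a curve that crosses column $0$ only at height $j-\frac12$. The conditional law has plus boundary conditions above this curve and minus boundary conditions below it.

Apply Lemma~\ref{lem:thin} above the curve and its spin-flipped version below. As in Lemma~\ref{lem:loc}(a), we get $\nu(Y=y\mid A\cap A')\le e^{-c|y-j|}$. In particular, $\nu(A\cap A')\le2\nu(|Y-j|\le C)$. Inserting both bounds into \eqref{eq:CS} proves the claim.
\end{proof}

\begin{claim}\label{clm:overhang}
Let $I$ be the segment of column $0$ between the endpoints of $\gamma_\west$ and $\gamma_\east$. For all $s\ge0$,
\[
\nu\big(\dist((0,\hgt_0^\pm),I)\ge s\mid\gamma_\west,\gamma_\east\big)\le C\exp\big(C|Y_\west-Y_\east|-cs\big).
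\]
\end{claim}

\begin{proof}
The curve $\gamma_\west\cup I\cup\gamma_\east$ divides the rectangle into an upper and a lower part. The upper part has plus boundary conditions except at the $|Y_\west-Y_\east|$ sites of $I$. Its law is therefore within a factor $e^{C|Y_\west-Y_\east|}$ of the plus measure.

If $\hgt_0^+$ lies at distance $s'\ge s$ above $I$, the site just below it is joined to the bottom boundary by minuses. This path can leave the upper part only through $I$. So that site belongs to a minus cluster of the upper part with diameter at least $s'-2$. Apply Lemma~\ref{lem:thin} and sum over $s'$.

The case where $\hgt_0^-$ lies below $I$ is handled in the same way in the lower part, by the spin-flipped lemma. Since $\hgt^-_0\le\hgt_0^+$, these two cases suffice.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:compare}}}]
Fix a small constant $\delta>0$. Let $\mathcal B$ be the event that $|Y_\west-Y|\vee|Y_\east-Y|\ge\delta|Y-H|$. If $|j-y|\ge\delta|y-H|$, then $|j-y|\ge c_\delta(|y-H|+|j-H|)$. Summing Claim~\ref{clm:reflect} over such pairs gives $\nu(\mathcal B)\le C\Sigma$.

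Now suppose that $\mathcal B$ fails, and that exactly one of $\{\hgt_0^\pm>H\}$ and $\{Y>H\}$ holds. Put $t=|Y_\west-H|$. Then $Y,Y_\west,Y_\east$ lie on the same side of $H$, and $|Y_\west-Y_\east|\le3\delta t$. Moreover, $(0,\hgt_0^\pm)$ is at distance at least $t/2-2$ from $I$. For $\delta$ small, Claim~\ref{clm:overhang} bounds the probability of this by $C\sum_je^{-c|j-H|}\nu(Y_\west=j)$. By Claim~\ref{clm:reflect}, this is again at most $C\Sigma$, after decreasing the constant $c$ in $\Sigma$.
\end{proof}

\end{document}
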